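\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{ques}[theo]{Question}
\newtheorem{prob}[theo]{Problem}

\title{On the Máčajová--Škoviera Conjecture for cubic graphs of oddness at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Máčajová and Škoviera conjectured that every bridgeless cubic graph has two perfect matchings whose intersection contains no odd edge-cut. This consequence of the Berge--Fulkerson Conjecture is known for graphs of oddness $2$. We prove it for all graphs of oddness at most $6$, with no further connectivity assumption. Moreover, the first matching may be any perfect matching whose complementary $2$-factor has at most six odd cycles, and an edge of the second matching may be prescribed. In this stronger statement, six cannot be replaced by ten. The conjecture remains open for larger oddness.
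\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and parallel edges are allowed. A \emph{cycle} is a connected $2$-regular subgraph, possibly of length $2$. This paper is about the following question.

\begin{quote}
\emph{Given a perfect matching of a bridgeless cubic graph, when is there a second one such that the edges they share contain no edge-cut of odd size?}
\end{quote}

Its origin is the Berge--Fulkerson Conjecture.

\begin{con}[Fulkerson~\cite{F}]\label{con:BF}
The edges of any bridgeless cubic graph can be covered exactly twice by six perfect matchings.
\end{con}

Much of the work on this conjecture concerns a chain of successively weaker statements.

\begin{con}[Fan, Raspaud~\cite{FR}]\label{con:FR}
In any bridgeless cubic graph there are three perfect matchings with no edge common to all three.
\end{con}

\begin{con}[Máčajová, Škoviera~\cite{MS05}]\label{con:MS}
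In any bridgeless cubic graph there are perfect matchings $M_1,M_2$ such that $M_1\cap M_2$ contains no odd edge-cut.
\end{con}

The last statement in the chain, proposed by Mazzuoccolo~\cite{M}, asks only that $G-(M_1\cup M_2)$ be bipartite. It was verified for oddness $4$ in~\cite{MZ}, and in general it is a consequence of the next theorem.

\begin{theo}[Kardoš, Máčajová, Zerafa~\cite{KMZ}]\label{theo:KMZ}
Given disjoint odd cycles and an edge $e$ in a bridgeless cubic graph, some perfect matching containing $e$ has an edge in each of these cycles.
\end{theo}

Goedgebeur, Mattiolo, Mazzuoccolo, Renders, Toffanetti and Wolf~\cite{G} extended Theorem~\ref{theo:KMZ} to $t$-factors of regular graphs of higher degree. Here we stay with cubic graphs and take up Conjecture~\ref{con:MS}, the weakest open statement in the chain that motivated their work.

Let $M_1$ be a perfect matching of $G$. Theorem~\ref{theo:KMZ} provides a perfect matching $M_2$ such that $M_1\cap M_2$ does not contain the cut around any single odd cycle of $G-M_1$. Conjecture~\ref{con:MS} asks for the same property for all unions of cycles of $G-M_1$ that have odd order. This suggests the following question.

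\begin{ques}\label{ques:main}
For which $k$ does the following hold? If $M_1$ is a perfect matching of a bridgeless cubic graph $G$ and $G-M_1$ has at most $k$ odd cycles, then there is a perfect matching $M_2$ such that $M_1\cap M_2$ contains no odd edge-cut.
\end{ques}

The \emph{oddness} of $G$ is the least number of odd cycles in a $2$-factor of $G$, and it is always even. Kaiser and Raspaud~\cite{KR} proved Conjecture~\ref{con:MS} for oddness $2$. Máčajová and Škoviera~\cite{MS14} later proved the stronger Conjecture~\ref{con:FR} for the same class. Conjecture~\ref{con:MS} is also known for small graphs and traceable graphs~\cite{FV}, and for claw-free graphs~\cite{Z}. To our knowledge it was open for oddness $4$.

Our results are the two theorems below.

\begin{theo}\label{theo:main}
Let $G$ be a bridgeless cubic graph, let $M_1$ be a perfect matching such that $G-M_1$ has at most six odd cycles, and let $e\in E(G)$. Then $G$ has a perfect matching $M_2$ with $e\in M_2$ such that $M_1\cap M_2$ contains no odd edge-cut.
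\end{theo}

A \emph{Fano colouring} assigns points of the Fano plane to the edges so that the three edges at each vertex receive the three points of a line. Six lines always suffice for bridgeless cubic graphs, and Conjecture~\ref{con:MS} is equivalent to the assertion that five do~\cite{MS05}.

\begin{theo}\label{theo:oddness}
Every bridgeless cubic graph of oddness at most $6$ satisfies Conjecture~\ref{con:MS} and has a Fano colouring with at most five lines.
\end{theo}

We do not prove Conjecture~\ref{con:MS} in general. Section~\ref{sec:nec} shows that the answer to Question~\ref{ques:main} is negative for $k\geq10$, so $k=8$ is the only even value left undecided.

Sections~\ref{sec:cuts} and~\ref{sec:near} reduce Theorem~\ref{theo:main} to a single configuration. They follow the inductive scheme of~\cite{KMZ}, which uses an operation of Voorhoeve~\cite{V}, and they already settle the case of four odd cycles. The remaining configuration needs a different argument, which is given in Section~\ref{sec:terminals}. Section~\ref{sec:conclusion} lists open problems.

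\section{A necessary condition: fewer than ten odd cycles}\label{sec:nec}

For $X\subseteq V(G)$, let $\partial(X)$ be the set of edges with exactly one end in $X$. A \emph{join} of a cubic graph is an edge set that has odd degree at every vertex.

For the induction we need a generalisation of $2$-factors. An \emph{even factor} of a cubic graph $G$ is a spanning subgraph $C$ whose components are cycles and isolated vertices. We write $N=E(G)\setminus E(C)$, and we let $\omega(C)$ be the number of components of $C$ of odd order, isolated vertices included. Since $|V(G)|$ is even, so is $\omega(C)$. A perfect matching $M$ is \emph{good} (for $C$) if $M\cap N$ contains no odd edge-cut.

\begin{lem}\label{lem:equiv}
For a perfect matching $M$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $M$ is good;
\item[$(ii)$] every component of $G-(M\cap N)$ has even order;
\item[$(iii)$] some join of $G$ is disjoint from $M\cap N$.
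\end{itemize}
\end{lem}

\begin{proof}
We have $|\partial(X)|\equiv|X|\pmod 2$. Moreover, $\partial(X)\subseteq M\cap N$ exactly when $X$ is a union of components of $G-(M\cap N)$. Hence $(i)$ and $(ii)$ are equivalent. The equivalence of $(ii)$ and $(iii)$ is the standard fact that a connected graph has a spanning subgraph with all degrees odd if and only if its order is even.
\end{proof}

We call a join as in $(iii)$ a \emph{witness} for $M$.

\begin{prop}\label{prop:ten}
There is a bridgeless cubic graph with a $2$-factor consisting of ten triangles for which no perfect matching is good.
\end{prop}

\begin{proof}
Expand every vertex of the Petersen graph into a triangle and let $C$ consist of these triangles. A join of the expanded graph meets the cut around each triangle in an odd number of edges, so it restricts to a join of the Petersen graph. A good perfect matching and a witness would therefore give two disjoint joins of the Petersen graph. Two disjoint joins of a cubic graph are perfect matchings, so the Petersen graph would be $3$-edge-colourable, which it is not.
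\end{proof}

The same graph is used in~\cite{KMZ} as an example of a perfect matching that extends to no triple as in Conjecture~\ref{con:FR}.

\section{First reduction: small edge-cuts}\label{sec:cuts}

We shall prove the following extension of Theorem~\ref{theo:main}.

\begin{theo}\label{theo:even}
Let $G$ be a bridgeless cubic graph and let $C$ be an even factor of $G$ with $\omega(C)\leq6$. Then every edge $e$ of $G$ belongs to a good perfect matching.
\end{theo}

In this section and the next, $(G,C,e)$ is a counterexample to Theorem~\ref{theo:even} with $|V(G)|$ minimum. Clearly $G$ is connected. It is not $3$-edge-colourable, since otherwise the colour class of $e$ would be good, with another colour class as a witness. In particular $|V(G)|\geq6$.

The next lemma holds in any cubic graph with an even factor, and it allows us to adjust witnesses.

\begin{lem}\label{lem:witness}
Let $M$ be a good perfect matching.
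\begin{itemize}
\item[$(i)$] For every edge $f$, some witness avoids $f$.
\item[$(ii)$] For every vertex $z$ and every edge $f\in\partial(z)\setminus M$, some witness meets $\partial(z)$ exactly in $f$.
\end{itemize}
\end{lem}

\begin{proof}
The sets $E(C)$ and $E(G)\setminus M$ have even degree at every vertex, and together they cover exactly the edges outside $M\cap N$. Taking the symmetric difference of a witness with either set gives another witness. This proves $(i)$.

For $(ii)$, take a witness $J$ avoiding the edge of $M$ at $z$. It contains exactly one of the other two edges at $z$, and $J\mathbin{\triangle}(E(G)\setminus M)$ contains exactly the other one.
\end{proof}

\begin{lem}\label{lem:cuts}
If $X$ is a non-empty proper subset of $V(G)$ with $|\partial(X)|\leq3$, then $X$ or its complement is a single vertex. Consequently, $G$ is simple and has no triangle.
\end{lem}

\begin{proof}
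Suppose first that $|\partial(X)|=2$. Delete the cut and, on each side, join the two vertices of degree $2$ by a new edge. This gives smaller bridgeless cubic graphs $G_1,G_2$. The factor $C$ contains both edges of the cut or neither, so it induces even factors $C_1,C_2$, which contain the new edges in the first case only. All components of $C_i$ but at most one are components of $C$. Thus $\omega(C_i)\leq7$, and hence $\omega(C_i)\leq6$ by parity.

We may assume that $e$ has an end in $G_1$. By minimality, $G_1$ has a good perfect matching containing $e$, or containing the new edge if $e\in\partial(X)$. Also, $G_2$ has a good perfect matching containing its new edge, and one avoiding it, since we may prescribe an adjacent edge. We can therefore combine two good matchings into a perfect matching $M$ of $G$ with $e\in M$. By Lemma~\ref{lem:witness}$(i)$, both have witnesses avoiding the new edges. The union of these is a witness for $M$, a contradiction.

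Now suppose that $|\partial(X)|=3$ and that both sides have more than one vertex. Contracting one side or the other to a single vertex gives smaller bridgeless cubic graphs $G_1,G_2$ with induced even factors. As before, these factors have at most six odd components. We may assume that $e\in E(G_1)$. Choose a good perfect matching of $G_1$ containing $e$, and then a good perfect matching of $G_2$ using the same edge of $\partial(X)$. By Lemma~\ref{lem:witness}$(ii)$, they have witnesses that meet $\partial(X)$ in the same single edge. The union of the matchings is good, with the union of the witnesses as a witness. This is again a contradiction.

The last assertion follows because $|V(G)|\geq6$.
\end{proof}

\section{Second reduction: the vertices near the prescribed edge}\label{sec:near}

Write $e=aa'$. Let $u_1,u_2$ be the other neighbours of $a$, and let $u_3,u_4$ be the other neighbours of $a'$. These six vertices are distinct by Lemma~\ref{lem:cuts}.

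\begin{lem}\label{lem:isolated}
The vertices $a,a',u_1,u_2,u_3,u_4$ are isolated in $C$. All other components of $C$ are even cycles.
\end{lem}

\begin{proof}
Suppose that $u=u_1$ lies on a cycle of $C$. Choose an edge $uv$ of this cycle with $v\neq a$. As $G$ has no triangle, $v\neq a'$. Let $uc$ and $vc'$ be the other edges of $C$ at $u$ and $v$, and let $ud$ and $vd'$ be the edges of $N$ at $u$ and $v$. The vertices $c,c',d,d'$ are distinct, and $a\in\{c,d\}$.

Obtain $G'$ from $G-\{u,v\}$ by adding the edges $cc'$ and $dd'$. Obtain $C'$ from $C$ by replacing the path $cuvc'$ with the edge $cc'$. Then $\omega(C')=\omega(C)$.

The graph $G'$ is bridgeless. Indeed, a cut of size $1$ in $G'$ has at least three vertices on each side. Adding $u$ and $v$ to a side that contains at least two of $c,c',d,d'$ would give a cut of $G$ of size at most $3$, contrary to Lemma~\ref{lem:cuts}.

By minimality, $G'$ has a good perfect matching $M'$ containing $e$. Let $J'$ be a witness. One of the two new edges is incident with $a$, so $M'$ contains at most one of them. If it contains neither, let $M=M'\cup\{uv\}$. Otherwise obtain $M$ by replacing $cc'$ with $uc,vc'$, or $dd'$ with $ud,vd'$, as appropriate. In each case $M$ is a perfect matching of $G$ containing $e$.

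Make the same replacements in $J'$ for each new edge that it contains. The vertices $u$ and $v$ then have equal degree, and we add $uv$ if this degree is even. The result is a join of $G$. It is disjoint from $M\cap N$, because $uc,uv,vc'\in E(C)$ and because $ud,vd'\in M$ only if $dd'\in M'$. Hence $M$ is good, a contradiction.

By symmetry, all four vertices $u_i$ are isolated in $C$. Then $a$ and $a'$ have degree at most $1$ in $C$, so they are isolated too. Since $\omega(C)\leq6$, there is no other odd component.
\end{proof}

It remains to find a good perfect matching in this configuration. Only two components of $G-(M\cap N)$ can have odd order, namely those containing $a$ and $a'$. So we need to choose $M$ such that these two components coincide.

\section{The remaining case: four terminals and even cycles}\label{sec:terminals}

A \emph{marked graph} is a graph $H$ with a set $U=\{u_1,u_2,u_3,u_4\}$ of four vertices of degree $2$, the \emph{terminals}, and a $2$-factor $C$ of $H-U$ consisting of even cycles, such that all non-terminals have degree $3$. Again $N=E(H)\setminus E(C)$. We split each cut $\partial(X)$ into $\partial_C(X)$ and $\partial_N(X)$. The number $|\partial_C(X)|$ is even, and if it equals $2$, then both edges lie on the same cycle of $C$.

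Every non-terminal is incident with one edge of $N$, and every terminal with two. Therefore
\begin{equation}\label{eq:N}
|\partial_N(X)|\equiv|X\setminus U|\pmod2 .
\end{equation}
In particular, $|\partial_N(X)|$ is even whenever $\partial_C(X)=\emptyset$.

If $M$ is a perfect matching of $H$, then the terminals are the vertices of odd degree in $H-M$. Therefore
\begin{equation}\label{eq:M}
|\partial(X)\setminus M|\equiv|X\cap U|\pmod2 .
\end{equation}
Put $H_M=H-(M\cap N)$. By~\eqref{eq:M}, each component of $H_M$ contains an even number of terminals. We say that $M$ is \emph{connecting} if some component of $H_M$ meets both $\{u_1,u_2\}$ and $\{u_3,u_4\}$. Equivalently, the component of $u_1$ contains $u_3$ or $u_4$.

A \emph{pocket at $u_i$} is a set $X$ with $X\cap U=\{u_i\}$, $\partial_N(X)=\emptyset$ and $|\partial_C(X)|\leq2$. We call $H$ \emph{safe} if it has no pocket at $u_3$ or at $u_4$. The aim of this section is the following statement.

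\begin{prop}\label{prop:connecting}
Every connected marked graph without pockets has a connecting perfect matching.
\end{prop}

The idea is to take a path from $u_1$ to $u_3$ that alternates between $N$ and $C$, and to exclude its edges in $N$ from the matching one at a time. If a step would create a pocket at $u_3$ or $u_4$, we leave the path and finish by a parity argument. We first need a criterion for the existence of a perfect matching.

\begin{lem}\label{lem:tutte}
Let $H$ be a marked graph and let $g$ be an edge at $u_1$. Suppose that every component of $H$ contains an even number of terminals, and that the component of $u_1$ contains no pocket at $u_3$ or $u_4$. Then $H-g$ has a perfect matching.

In particular, this holds if $H$ is safe and $u_1,u_2$ lie in the same component.
\end{lem}

\begin{proof}
Give weight $2$ to the edges of $N$ and weight $1$ to those of $C$. Then the total weight at each vertex is $4$, and every cut has even weight.

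Let $D$ be a component of $H$. It has even order by~\eqref{eq:N}. Suppose that $D-g$ has no perfect matching. By Tutte's theorem~\cite{T} and parity, there is a set $B\subseteq V(D)$ such that $D-g-B$ has $m\geq|B|+2$ odd components. Let $K_1,\ldots,K_m$ be their vertex sets. Each cut $\partial(K_i)$ of $H$ is non-empty. Call $K_i$ \emph{light} if this cut has weight $2$.

Let $\ell$ be the number of light sets, and let $\eta\leq2$ be the number of indices $i$ with $g\in\partial(K_i)$. Adding the weights of the cuts gives
\[
4m-2\ell\leq4|B|+2\eta,\qquad\text{and so}\qquad \ell+\eta\geq4 .
\]
By~\eqref{eq:N}, no cut consists of a single edge of $N$. Hence the cut of a light set consists of two edges of $C$. By~\eqref{eq:N} again, a light set contains an odd number of terminals.

If $u_1\notin V(D)$, then $\eta=0$ and $\ell\leq3$, a contradiction. If $u_1\in V(D)$, then no light set is a pocket at $u_3$ or $u_4$, so each light set contains $u_1$ or $u_2$. It follows that $\ell=\eta=2$. But then $u_1$ lies in a light set whose cut contains $g\in N$, a contradiction.

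For the last assertion, suppose that $H$ is safe and that $u_1,u_2$ lie in one component. If $u_3$ and $u_4$ were in different components, one of these components would be a pocket. So every component contains an even number of terminals.
\end{proof}

We now define the basic operation. Let $g=u_1x$, where $x$ lies on a cycle $Z$ of $C$. Let $y$ be a neighbour of $x$ on $Z$ and let $f=yx'$ be the edge of $N$ at $y$. Assume that $x'\neq u_1$. The marked graph $H'$ obtained by \emph{splitting off $g$ and $f$} is defined as follows:
\begin{enumerate}
\item delete $x$ and $y$;
\item add the edge $g'=u_1x'$ to $N$;
\item if $Z$ has length at least $4$, add an edge to $C$ joining the ends of the path $Z-\{x,y\}$.
\end{enumerate}

Every perfect matching $M'$ of $H'-g'$ \emph{lifts} to a perfect matching $M$ of $H-g$. If $M'$ contains the new edge of $C$, replace it with the two edges of $Z$ adjacent to $xy$. Otherwise add $xy$. The matching $M$ avoids $g$ and $f$, and it has the same edges in $N$ as $M'$. So vertices in the same component of $H'_{M'}$ are in the same component of $H_M$. In particular, a connecting matching lifts to a connecting matching.

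Given an edge $g$ at $u_1$, a \emph{trap} is a set $X$ such that
\[
X\cap U\in\{\{u_3\},\{u_4\}\},\qquad |\partial_C(X)|\leq2,\qquad \partial_N(X)=\{g,f\}
\]
for some edge $f\neq g$. We call $f$ the \emph{exit} of $X$. Every trap contains the end of $g$ other than $u_1$.

\begin{lem}\label{lem:safe}
If $H$ is safe and $f$ is not the exit of a trap, then the graph $H'$ obtained by splitting off $g$ and $f$ is safe.
\end{lem}

\begin{proof}
Let $Y$ be a pocket of $H'$ at $u_3$ or $u_4$. Since $u_1\notin Y$ and $g'\in N$, we have $x'\notin Y$. If a new edge of $C$ was added and both its ends are in $Y$, then $Y\cup\{x,y\}$ is a trap of $H$ with exit $f$. Otherwise $Y$ is a pocket of $H$. Both possibilities are excluded.
\end{proof}

The next lemma is the key step. Its second part says that if traps prevent splitting in both directions around $Z$, then no further splitting is needed.

\begin{lem}\label{lem:parity}
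Let $H$ be safe and let $g=u_1x$, where $x$ lies on a cycle $Z$ of $C$. Let $M$ be a perfect matching of $H-g$ that is not connecting, and let $K$ be the vertex set of the component of $H_M$ containing $u_1$.
\begin{itemize}
\item[$(i)$] If $X$ is a trap whose exit has an end on $Z$, then no edge of $\partial_C(X)$ has an end in $K$.
\item[$(ii)$] There is a neighbour $y$ of $x$ on $Z$ such that the edge of $N$ at $y$ is not the exit of a trap.
\end{itemize}
\end{lem}

\begin{proof}
We have $V(Z)\subseteq K$ and $K\cap U=\{u_1,u_2\}$. The terminals $u_3$ and $u_4$ lie together in another component $K'$ of $H_M$.

$(i)$ Let $f$ be the exit of $X$. Exactly one of $u_3,u_4$ is in $X$, so $K'$ contains an edge of $\partial(X)$. This edge is neither $g$ nor $f$, since each of them has an end in $K$. It therefore belongs to $\partial_C(X)$. The cycle of $C$ through it contains both edges of $\partial_C(X)$ and lies in $K'$. This proves $(i)$.

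We record two consequences. First, $Z$ has no edge in $\partial(X)$ and $x\in X$, so $V(Z)\subseteq K\cap X$. Second, all edges leaving $K$ belong to $M$, so $(i)$ gives $\partial(K\cap X)\setminus M\subseteq\{g,f\}$. This set contains $g$, and it has even size by~\eqref{eq:M}, since $K\cap X$ contains no terminal. Thus
\begin{equation}\label{eq:trap}
\partial(K\cap X)\setminus M=\{g,f\}.
\end{equation}

$(ii)$ Suppose not. If $Z$ has length $2$, let $X$ be a trap whose exit is the edge of $N$ at the other vertex of $Z$. Then $V(Z)\subseteq X$, and $X\setminus V(Z)$ is a pocket at $u_3$ or $u_4$. This contradicts the assumption that $H$ is safe.

So $x$ has two distinct neighbours $y_1,y_2$ on $Z$. For $i\in\{1,2\}$, let $f_i$ be the edge of $N$ at $y_i$ and let $X_i$ be a trap with exit $f_i$. The set $Y=K\cap X_1\cap X_2$ contains $V(Z)$ and no terminal. By~\eqref{eq:trap}, the edge $f_i$ is not in $M$ and joins $y_i$ to a vertex outside $Y$. In particular $f_1\neq f_2$. Every edge leaving $Y$ leaves $K\cap X_1$ or $K\cap X_2$, and hence
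\[
\partial(Y)\setminus M=\{g,f_1,f_2\}.
\]
This contradicts~\eqref{eq:M}.
\end{proof}

\begin{lem}\label{lem:trap}
Let $H$ be safe, let $g=u_1x$, and let $X$ be a trap such that $u_1$ and $u_2$ lie in the same component of $H-X$. Then $H-g$ has a perfect matching $M$ such that the component of $u_1$ in $H_M$ contains $u_3$, $u_4$, or an end of an edge of $\partial_C(X)$.
\end{lem}

\begin{proof}
We use induction on $|V(H)|$. By Lemma~\ref{lem:tutte}, $H-g$ has a perfect matching $M$. We are done if $M$ is connecting, so assume it is not. As $x\in X$, this implies that $x$ is not a terminal. Let $Z$ be the cycle of $C$ through $x$. If $Z$ contains an edge of $\partial_C(X)$, then $M$ has the required property. So we may assume that $V(Z)\subseteq X$.

By Lemma~\ref{lem:parity}$(ii)$, $x$ has a neighbour $y$ on $Z$ whose edge $f=yx'$ in $N$ is not the exit of any trap. In particular $x'\in X$. Split off $g$ and $f$. The resulting graph $H'$ is safe by Lemma~\ref{lem:safe}.

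The set $X'=X\setminus\{x,y\}$ is a trap of $H'$ with respect to $g'$. Moreover, $\partial_C(X')=\partial_C(X)$ and $H'-X'=H-X$. Apply the induction hypothesis to $H'$, $g'$ and $X'$, and lift the matching obtained.
\end{proof}

A path or cycle is \emph{alternating} if its edges belong alternately to $N$ and to $C$. A \emph{link} is an alternating path with one end in $\{u_1,u_2\}$ and the other in $\{u_3,u_4\}$. Its first and last edges are in $N$, and none of its inner vertices is a terminal. For a link $P$, put $H^P=H-(E(P)\cap N)$.

The two ends of $P$ lie in the same component of $H^P$. Indeed, if $Y$ is the vertex set of a component of $H^P$, then $\partial_H(Y)\subseteq E(P)\cap N$, and this cut has even size by~\eqref{eq:N}. So $Y$ contains both ends of $P$ or neither.

\begin{lem}\label{lem:link}
Let $H$ be safe and let $P$ be a link starting at $u_1$ with the edge $g$. If $u_1$ and $u_2$ lie in the same component of $H^P$, then $H-g$ has a connecting perfect matching.
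\end{lem}

\begin{proof}
We use induction on the length of $P$. If $g$ is the only edge of $P$, then every perfect matching of $H-g$ is connecting, and one exists by Lemma~\ref{lem:tutte}. Otherwise $P$ begins with $u_1,x,y,x'$, where $xy$ lies on a cycle $Z$ of $C$. Put $f=yx'$.

\underline{Case 1: $f$ is not the exit of a trap.}\\
Split off $g$ and $f$. The resulting graph $H'$ is safe, and $P$ becomes a shorter link $P'$ starting with $g'$. A path from $u_1$ to $u_2$ in $H^P$ can visit $x$ or $y$ only by passing through both along $Z$. Hence $u_1$ and $u_2$ lie in the same component of $(H')^{P'}$. Apply the induction hypothesis and lift.

\underline{Case 2: $f$ is the exit of a trap $X$.}\\
Take a path from $u_1$ to $u_2$ in $H^P$. It avoids $g$ and $f$. If it enters $X$, it uses both edges of $\partial_C(X)$, and we can reroute it along the part of their cycle that lies outside $X$. So $u_1$ and $u_2$ lie in the same component of $H-X$.

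Let $M$ be the matching given by Lemma~\ref{lem:trap}. If $M$ were not connecting, the component of $u_1$ in $H_M$ would contain an end of an edge of $\partial_C(X)$. Since $f$ has an end on $Z$, this contradicts Lemma~\ref{lem:parity}$(i)$.
\end{proof}

To find suitable links we use a known property of matching covered graphs, see \cite[Proposition~5.1]{K}. We include the short proof of the case we need.

\begin{lem}\label{lem:reach}
Let $H^*$ be a connected cubic graph with a $2$-factor $C$ consisting of even cycles, and let $N=E(H^*)\setminus E(C)$. For any distinct vertices $q,w$, there is an alternating path from $q$ to $w$ whose first edge is in $C$.
\end{lem}

\begin{proof}
The factor $C$ is the union of two perfect matchings, so every edge lies on an alternating cycle. Let $S$ consist of $q$ and of all vertices that can be reached from $q$ by a path of the stated kind. Suppose that $vw$ is an edge with $v\in S$ and $w\notin S$, and let $Q$ be an alternating cycle through $vw$.

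If $q\in V(Q)$, follow $Q$ from $q$, starting with its edge in $C$. Otherwise follow a path of the stated kind from $q$ to $v$ until it first meets $Q$. It arrives by an edge of $C$, because $Q$ contains the edge of $N$ at each of its vertices. We can therefore continue along $Q$, starting with an edge of $N$. In both cases we reach $w$, a contradiction. Since $H^*$ is connected, $S=V(H^*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connecting}]
Replace $u_1,u_2$ with a $4$-cycle, each vertex of which takes over one of their four edge-ends. Do the same with $u_3,u_4$, and add both cycles to $C$. By Lemma~\ref{lem:reach}, an alternating path joins the two new cycles. A minimal subpath joining them corresponds to a link $P$ of $H$.

We may assume that $P$ goes from $u_1$ to $u_3$. Let $K$ be the vertex set of the component of $H^P$ containing $u_1$ and $u_3$, and let $X$ be that of the component containing $u_2$.

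\underline{Case 1: $X=K$.}\\
The result follows from Lemma~\ref{lem:link}.

\underline{Case 2: $X\neq K$ and $u_4\in X$.}\\
Split off repeatedly along $P$ until it has become a single edge $g'=u_1u_3$, and call the resulting graph $H'$. Two terminals lie in the same component of $H'-g'$ if and only if they do so in $H^P$. Hence one component of $H'$ contains precisely the terminals $u_1,u_3$, and another contains $u_2,u_4$. There is no pocket at $u_3$, because $g'\in N$. By Lemma~\ref{lem:tutte}, $H'-g'$ has a perfect matching. This matching is connecting, and it lifts to $H$.

\underline{Case 3: $X\neq K$ and $u_4\notin X$.}\\
Now $u_2$ is the only terminal in $X$. The cut $\partial_H(X)$ is non-empty and is contained in $E(P)\cap N$. Let $p$ and $q$ be the first and last vertices of $P$ in $X$. They are distinct, since $P$ continues from $p$ along an edge of $C$. Call a subpath of $P$ an \emph{excursion} if its ends are in $X$, it has an inner vertex, and all its inner vertices are outside $X$.

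Construct a cubic graph $H^*$ from $H[X]$ as follows:
\begin{enumerate}
\item add an edge $pq$ to $N$;
\item for each excursion, add an edge to $N$ joining its ends;
\item replace $u_2$ with a $2$-cycle, each vertex of which takes over one edge at $u_2$, and add this cycle to $C$.
\end{enumerate}
The graph $H^*$ satisfies the assumptions of Lemma~\ref{lem:reach}. So there is an alternating path that starts at $q$ with an edge of $C$ and ends where it first meets the new $2$-cycle. This path does not use the added edge $pq$. Replace each other added edge on it with the corresponding excursion, and attach the part of $P$ from $q$ to $u_3$. We obtain a link $P'$ of $H$ from $u_2$ to $u_3$.

Every edge of $P'$ belongs to $P$ or has both ends in $X$. Hence $K$ still lies in one component of $H^{P'}$. This component contains $u_1$ and $u_3$, and therefore also the other end $u_2$ of $P'$. Now apply Lemma~\ref{lem:link} to $P'$, with the roles of $u_1$ and $u_2$ exchanged.
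\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{theo:even}]
Let $(G,C,e)$ be a smallest counterexample, with the notation of Section~\ref{sec:near}. By Lemma~\ref{lem:isolated}, $H=G-\{a,a'\}$ is a marked graph with terminals $u_1,\ldots,u_4$.

Only four edges join $H$ to $\{a,a'\}$. If $H$ were disconnected, one of its components would define a cut of $G$ of size at most $2$, contrary to Lemma~\ref{lem:cuts}. If $X$ were a pocket of $H$, then $X$ would have more than one vertex and $|\partial_G(X)|\leq3$, again contrary to Lemma~\ref{lem:cuts}. Hence Proposition~\ref{prop:connecting} gives a connecting perfect matching $M'$ of $H$.

Put $M=M'\cup\{e\}$. The four edges adjacent to $e$ are not in $M$, so one component of $G-(M\cap N)$ contains all of $a,a',u_1,\ldots,u_4$. This component consists of these six vertices and some even cycles of $C$. The vertex set of any other component is a union of even cycles of $C$. By Lemma~\ref{lem:equiv}, $M$ is good, a contradiction.
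\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:oddness}]
Theorem~\ref{theo:main} is the case $C=G-M_1$ of Theorem~\ref{theo:even}, and it implies the first assertion of Theorem~\ref{theo:oddness}.

For the second assertion, we recall the standard construction. Let $J$ be a join disjoint from $M_1\cap M_2$. Colour each edge with the vector in $\mathbb Z_2^3$ whose three coordinates equal $1$ when the edge lies outside $M_1$, $M_2$ and $J$, respectively. The colours are non-zero and sum to zero at every vertex, so they form a Fano colouring. At each vertex, some colour has first coordinate $1$ and some colour has second coordinate $1$. Hence the two lines $x_1=0$ and $x_2=0$ are not used.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Theorem~\ref{theo:main} and Proposition~\ref{prop:ten} answer Question~\ref{ques:main} for all even $k$ except one.

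\begin{prob}
Does Theorem~\ref{theo:main} remain true when $G-M_1$ has eight odd cycles?
\end{prob}

The reductions of Sections~\ref{sec:cuts} and~\ref{sec:near} apply to this case as well. They leave the six isolated vertices of Lemma~\ref{lem:isolated} together with two further odd components, and a single link no longer suffices to pair them up.

In the example of Proposition~\ref{prop:ten}, the given perfect matching contains $3$-edge-cuts. This can always be avoided: it is a well-known consequence of Edmonds' description of the perfect matching polytope~\cite{E} that every bridgeless cubic graph has a perfect matching containing no $3$-edge-cut. A positive answer to the next problem would therefore prove Conjecture~\ref{con:MS}.

\begin{prob}
Let $M_1$ be a perfect matching of a bridgeless cubic graph that contains no $3$-edge-cut. Is there always a perfect matching $M_2$ such that $M_1\cap M_2$ contains no odd edge-cut?
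\end{prob}

Finally, the join that our proof produces need not be a perfect matching. So the argument does not give Conjecture~\ref{con:FR}, which as far as we know is still open for oddness $4$.

\end{document}
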